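\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\RER}{RER}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Color representations of Ising models: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In~\cite{f2020}, Forsstr\"om proved that the random cluster model is not the
only color representation of the zero-field Ising model on a connected graph
with at least three vertices. If the graph has a cycle, it is not even the only
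one with connected partition elements. We prove this in a few lines by writing
down a second representation. The proof needs no rank computations, only the
fact that among three binary values, either one pair or all three pairs agree.
We also give short proofs, independent of the first, of the three theorems
in~\cite{f2020} on positive external fields.
\end{abstract}

\section{Introduction}

One can produce dependent binary random variables by cutting an index set into
random pieces and tossing one coin for each piece. Steif and
Tykesson~\cite{st2017} began the general study of this construction.

\begin{definition}
Let \(V\) be a finite set, let \(p\in(0,1)\), and let \(\RER_V\) be the set of
probability measures on the partitions of \(V\). Given \(\mu\in\RER_V\), sample
\(\pi\sim\mu\) and color the elements of \(\pi\) independently, using the color
\(1\) with probability \(p\) and the color \(0\) otherwise. The law of the
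resulting vector in \(\{0,1\}^V\) is denoted by \(\Phi_p(\mu)\). If
\(\nu=\Phi_p(\mu)\) for some \(p\), then \(\mu\) is a \emph{color
representation} of \(\nu\).
\end{definition}

Let \(G=(V,E)\) be a finite simple graph. The \emph{Ising model}
\(X^{G,\beta,h}\), with \(\beta>0\) and external field \(h\), has the law
\[
\nu_{G,\beta,h}(\sigma)\propto
\exp\Bigl(\beta\sum_{\{i,j\}\in E}s_is_j+h\sum_{i\in V}s_i\Bigr),
\qquad \sigma\in\{0,1\}^V,\quad s_i\coloneqq 2\sigma_i-1 .
\]
For \(h=0\) it has a classical color representation, the \emph{random cluster
model} \(\phi_{G,\beta}\), which we recall in Section~\ref{sec:background}. We
call a partition of \(V\) \emph{connected} if each of its elements induces a
connected subgraph of \(G\), and write \(\RER_V^G\) for the set of measures in
\(\RER_V\) that are supported on connected partitions.

Our main purpose is to give a simple proof of the following theorem.

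\begin{theorem}[{\cite[Theorem~1.2]{f2020}}]\label{thm:main}
Let \(G=(V,E)\) be a connected graph with \(n\geq3\) vertices, and let
\(\beta>0\). Then there are distinct \(\mu,\mu'\in\RER_V\) with
\(\Phi_{1/2}(\mu)=\Phi_{1/2}(\mu')=\nu_{G,\beta,0}\). If \(G\) is not a tree,
then \(\mu\) and \(\mu'\) can both be chosen in \(\RER_V^G\).
\end{theorem}

The proof in~\cite{f2020} starts from the rank of the linear map
\(\Phi_{1/2}\), computed in~\cite{fs2019}. It transforms the matrix of this map
by repeated M\"obius inversion, and then shows that a
\(2^{n-1}\times2^{n-1}\) submatrix attached to a spanning tree is invertible.
We use none of these steps, and instead change \(\phi_{G,\beta}\) on five
partitions.

The relation between these five partitions is, on a set of three points, due to
Steif and Tykesson~\cite[proof of Theorem~2.1(A)]{st2017}. The principle of
perturbing a representation by an element of the kernel is also
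in~\cite[Section~2.1]{st2017}. What we add is the placement of the three points
in the graph. On a path, the relation removes mass only from connected
partitions. If the points are replaced by three arcs of a cycle, it involves
only connected partitions.

The other three theorems of~\cite{f2020} concern \(h>0\), and we reprove these
as well. We say that \(\mu\in\RER_V\) is a \emph{limiting representation} of
\(\nu_{G,\beta,0}\) if there are \(h_j\downarrow0\) and color representations
\(\mu_j\) of \(\nu_{G,\beta,h_j}\) such that \(\mu_j\to\mu\).

\begin{theorem}[{\cite[Theorem~1.5]{f2020}}]\label{thm:limit}
Let \(G\) be a connected graph with \(n\geq3\) vertices. Then
\(\phi_{G,\beta}\) is a limiting representation for at most \(n(n-1)\) values
of \(\beta>0\).
\end{theorem}

In~\cite{f2020}, \(G\) is assumed to be vertex-transitive, which our proof does
not use. The condition \(n\geq3\) is implicit there. It cannot be dropped,
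since for \(n\leq2\) a representation exists for every \(h\) and is unique.

The last two results are about the complete graph \(K_n\).

\begin{theorem}[{\cite[Theorem~1.6]{f2020}}]\label{thm:small}
Let \(\hat\beta\geq1\). For every sufficiently large \(n\) there is \(h_0>0\)
such that \(X^{K_n,\hat\beta/n,h}\) has no color representation when
\(0<h<h_0\).
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.7]{f2020}}]\label{thm:large}
For every \(n\) there is \(h_1\) such that \(X^{K_n,\beta,h}\) has a color
representation whenever \(h>h_1\), \(\beta>0\) and \((n-1)\beta<h\).
\end{theorem}

Theorems~\ref{thm:limit} and~\ref{thm:small} both follow from one formula for
the third central moment of the magnetization. For Theorem~\ref{thm:limit},
this replaces the enumeration of edge patterns in~\cite{f2020}. For
Theorem~\ref{thm:small}, one application of the Cauchy--Schwarz inequality
replaces the examination of \(5+21\) solutions of linear systems.

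The paper is organized as follows. Section~\ref{sec:background} fixes notation.
Section~\ref{sec:zero} contains the whole proof of Theorem~\ref{thm:main}, and
does not depend on the later sections. Theorems~\ref{thm:limit}
and~\ref{thm:small} are proved in Section~\ref{sec:small}, and
Theorem~\ref{thm:large} in Section~\ref{sec:large}.
Section~\ref{sec:technical} records the standard asymptotics on \(K_n\) that
are needed for Theorem~\ref{thm:small}.

\section{Background and notation}\label{sec:background}

\subsection{The linear operator}

Let \(\|\pi\|\) be the number of elements of a partition \(\pi\), and let
\(\delta_\pi\) be the point mass at \(\pi\). Write \(\pi\lhd\sigma\) when
\(\sigma\in\{0,1\}^V\) is constant on every element of \(\pi\). Then
\begin{equation}\label{eq:Phi}
\Phi_{1/2}(\mu)(\sigma)=\sum_{\pi\colon\pi\lhd\sigma}2^{-\|\pi\|}\mu(\pi),
\end{equation}
and this formula extends \(\Phi_{1/2}\) linearly to signed measures.

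\subsection{The random cluster model}

We recall the representation of Fortuin and Kasteleyn~\cite{fk1972}; see
also~\cite{es1988}. Put \(x\coloneqq e^{-2\beta}\in(0,1)\), and let
\(\partial\sigma\) be the set of edges whose endpoints have different colors in
\(\sigma\). Then \(\nu_{G,\beta,0}(\sigma)=x^{|\partial\sigma|}/Z\), where
\(Z\coloneqq\sum_\sigma x^{|\partial\sigma|}\). For \(F\subseteq E\), let
\(\pi[F]\) be the partition of \(V\) into the components of \((V,F)\), and
define
\begin{equation}\label{eq:rcm}
\phi_{G,\beta}\coloneqq\frac1Z\sum_{F\subseteq E}
(1-x)^{|F|}\,x^{|E\setminus F|}\,2^{\|\pi[F]\|}\,\delta_{\pi[F]} .
\end{equation}
Expanding the product
\(x^{|\partial\sigma|}=\prod_{\{i,j\}\in E}
\bigl(x+(1-x)\ind_{\sigma_i=\sigma_j}\bigr)\) shows that
\(\Phi_{1/2}(\phi_{G,\beta})=\nu_{G,\beta,0}\). In particular,
\(\phi_{G,\beta}\) has total mass one. By~\eqref{eq:rcm},
\(\phi_{G,\beta}(\pi)>0\) exactly when \(\pi\) is connected.

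\section{Color representations of
\texorpdfstring{\(X^{G,\beta,0}\)}{the zero-field model}}\label{sec:zero}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(A,B,C\subseteq V\) be disjoint and non-empty. Let \(\pi_0\) be the
partition consisting of \(A\), \(B\), \(C\) and singletons. Form \(\pi_{AB}\),
\(\pi_{AC}\), \(\pi_{BC}\) and \(\pi_{ABC}\) from \(\pi_0\) by merging the
indicated sets, and put
\[
\xi\coloneqq\delta_{\pi_{AB}}+\delta_{\pi_{AC}}+\delta_{\pi_{BC}}
-\delta_{\pi_{ABC}}-2\delta_{\pi_0}.
\]
Then \(\Phi_{1/2}(\xi)=0\). Indeed, if \(\sigma\) is not constant on each of
\(A\), \(B\) and \(C\), then none of the five partitions contributes
to~\eqref{eq:Phi}. If \(\sigma\) takes the values \(a,b,c\in\{0,1\}\) on these
sets, then
\[
2^{\|\pi_0\|-1}\,\Phi_{1/2}(\xi)(\sigma)
=\ind_{a=b}+\ind_{a=c}+\ind_{b=c}-2\cdot\ind_{a=b=c}-1=0,
\]
because three pairs agree if \(a=b=c\), and exactly one pair agrees otherwise.

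Let \(\mu\coloneqq\phi_{G,\beta}\). If \(\pi_0\) and \(\pi_{ABC}\) are
connected, then \(\mu\) gives both of them positive mass. Since \(\xi\neq0\)
has total mass zero, \(\mu'\coloneqq\mu+\varepsilon\xi\) is then a probability
measure for small \(\varepsilon>0\), with \(\mu'\neq\mu\) and
\(\Phi_{1/2}(\mu')=\Phi_{1/2}(\mu)=\nu_{G,\beta,0}\).

As \(G\) is connected and \(n\geq3\), there is a path on three vertices. Taking
\(A\), \(B\), \(C\) to be these vertices proves the first claim. If \(G\) is
not a tree, take \(A\), \(B\), \(C\) to be three arcs that partition the
vertices of a cycle. Any two of the arcs are joined by an edge, so all five
partitions are connected, and \(\mu,\mu'\in\RER_V^G\).
\end{proof}

\begin{remark}
The second claim needs a cycle. On a tree, the connected partitions are in
bijection with the sets \(F\subseteq E\), and each \(F\) equals
\(E\setminus\partial\sigma\) for some \(\sigma\). For \(\mu\in\RER_V^G\), the
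right-hand side of~\eqref{eq:Phi} is then
\(\sum_{F'\subseteq F}2^{-\|\pi[F']\|}\mu(\pi[F'])\). Hence
\(\Phi_{1/2}(\mu)\) determines \(\mu\), by induction on \(|F|\).
\end{remark}

\section{Color representations for small
\texorpdfstring{\(h>0\)}{h>0}}\label{sec:small}

Let \(M\coloneqq\sum_{i\in V}s_i\), write \(\langle\cdot\rangle\) for
expectation under \(\nu_{G,\beta,0}\), and put
\(m_k\coloneqq\langle M^k\rangle\). For a partition \(\pi\), let
\(N_k(\pi)\coloneqq\sum_{I\in\pi}|I|^k\).

The next lemma takes the place of the system of equations for limiting
representations in~\cite[Theorem~1.7]{fs2019}. It expresses, in averaged form,
the fact that for \(p\neq1/2\) the colors of three points determine the law of
their partition~\cite[Theorem~2.1(C)]{st2017}.

\begin{lemma}\label{lem:moments}
If \(G\) has \(n\) vertices and \(\mu\) is a limiting representation of
\(\nu_{G,\beta,0}\), then
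\[
\E_\mu N_2=m_2,\qquad
\E_\mu N_3=\frac{n(3m_2^2-m_4)}{2m_2},\qquad
\E_\mu N_4\leq m_4 .
\]
\end{lemma}

\begin{proof}
Suppose that \(\Phi_p(\mu_h)=\nu_{G,\beta,h}\), and put \(t\coloneqq2p-1\).
Given \(\pi\), we have \(M=\sum_{I\in\pi}|I|s_I\), where the \(s_I\) are
independent signs with mean \(t\) and third central moment \(-2t(1-t^2)\). The
conditional mean of \(M\) is \(nt\) for every \(\pi\). Since the cumulants of
\(M\) under \(\nu_{G,\beta,h}\) are the derivatives of
\(f(h)\coloneqq\log\langle e^{hM}\rangle\), it follows that
\[
f'(h)=nt,\qquad f'''(h)=-2t(1-t^2)\,\E_{\mu_h}N_3 .
\]
The function \(f\) is even, so \(f'(h)=m_2h+O(h^3)\) and
\(f'''(h)=(m_4-3m_2^2)h+O(h^3)\). Here \(m_2>0\). Dividing the two equations
and letting \(h=h_j\to0\) gives the formula for \(\E_\mu N_3\).

Since \(t\to0\), continuity gives \(\Phi_{1/2}(\mu)=\nu_{G,\beta,0}\). For
symmetric signs, \(\E(M^2\mid\pi)=N_2\) and
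\(\E(M^4\mid\pi)=3N_2^2-2N_4\geq N_4\). Averaging over \(\pi\) gives the other
two claims.
\end{proof}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that, for some \(n\), color representations exist for arbitrarily small
\(h>0\). By compactness there is a limiting representation \(\mu\). The
Cauchy--Schwarz inequality gives
\((\E_\mu N_3)^2\leq\E_\mu N_2\cdot\E_\mu N_4\). With
\(\kappa\coloneqq m_4/m_2^2\), Lemma~\ref{lem:moments} turns this into
\begin{equation}\label{eq:CS}
\frac{(3-\kappa)^2}{4\kappa}\leq\frac{m_2}{n^2}.
\end{equation}
Now apply Lemma~\ref{lem:CW}. If \(\hat\beta>1\), then as \(n\to\infty\) the
left-hand side tends to \(1\) and the right-hand side to \(z^2<1\). If
\(\hat\beta=1\), the left-hand side has a positive limit and the right-hand
side tends to \(0\). In both cases~\eqref{eq:CS} fails for all large \(n\).
\end{proof}

\subsection{The random cluster model as a limit}

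\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let \(D(\pi)\) count the ordered triples of vertices that lie in three
different elements of \(\pi\). By inclusion--exclusion,
\(D=n^3-3nN_2+2N_3\). Lemma~\ref{lem:moments} therefore shows that every
limiting representation \(\mu\) satisfies
\begin{equation}\label{eq:D}
m_2\,\E_\mu D=n\,\bigl\langle M^2(n^2-M^2)\bigr\rangle .
\end{equation}
Take \(\mu=\phi_{G,\beta}\) and multiply by \(Z^2\). By~\eqref{eq:rcm}, both
sides become polynomials in \(x=e^{-2\beta}\) of degree at most
\(2|E|\leq n(n-1)\). It is enough to show that these polynomials differ, and we
do so by letting \(x\to0\). Note that \(Z\to2\) and \(m_2\to n^2\).

Call \(S\subseteq V\) \emph{unbalanced} if \(|S|\notin\{0,n/2,n\}\). Singletons
are unbalanced, since \(n\geq3\). Let \(\ell\) be the least number of edges
leaving an unbalanced set. The quantity \(M^2(n^2-M^2)\) is positive when
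\(\{i\colon\sigma_i=1\}\) is unbalanced, and is zero otherwise. So the
right-hand side of~\eqref{eq:D} has order exactly \(x^\ell\).

Now suppose that \(D(\pi[F])>0\). Group the elements of \(\pi[F]\) into three
non-empty sets \(A,B,C\). At most one of them has size \(n/2\), so we may
assume that \(A\) and \(B\) are unbalanced. Since \(G\) is connected, some edge
joins \(C\) to \(A\) or \(B\), say to \(B\). This edge is missing from \(F\),
and so are all the edges leaving \(A\). Hence \(|E\setminus F|\geq\ell+1\), and
by~\eqref{eq:rcm} the left-hand side of~\eqref{eq:D} is \(O(x^{\ell+1})\).
\end{proof}

\section{Color representations for large
\texorpdfstring{\(h\)}{h}}\label{sec:large}

As in~\cite{f2020}, we use the signed measure from~\cite{fs2019} that is
supported on partitions with at most one non-singleton element. We show that it
is non-negative by comparing it with the law of an auxiliary random set, which
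comes from the usual Mayer expansion over edges.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The case \(n=1\) is trivial. For \(n=2\), give the partition \(\{V\}\) mass
equal to the correlation of the two spins, which lies in \([0,1]\). Let
\(n\geq3\). The constants in \(\lesssim\) and \(\asymp\) depend only on \(n\),
and \(o(\cdot)\) refers to \(h\to\infty\), uniformly in \(0<\beta<h/(n-1)\).

Let \(Y_i\coloneqq1-X_i^{K_n,\beta,h}\) and \(q\coloneqq\E Y_1\), and put
\[
w\coloneqq e^{4\beta},\qquad \rho\coloneqq w-1,\qquad
\lambda\coloneqq e^{-2h-2\beta(n-1)},\qquad
\theta\coloneqq\lambda/(1+\lambda).
\]
The probability that \(\{i\colon Y_i=1\}=S\) is proportional to
\(\lambda^{|S|}w^{\binom{|S|}{2}}\). The hypothesis says that
\(\lambda w^{n-1}<1\). Thus \(\theta=o(1)\) and
\(\theta\rho\leq\lambda w\leq\lambda^{1/2}=o(1)\).

Let \(g_k\) be the sum of \(\rho^{|E(H)|}\) over all graphs \(H\) on \(k\)
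labeled vertices with no isolated vertex, so that \(g_0=1\), \(g_1=0\) and
\(g_2=\rho\). Expanding \(1+\rho\) over pairs gives
\(w^{\binom{|S|}{2}}=\sum_{T\subseteq S}g_{|T|}\). We may therefore generate
\(Y\) in two steps. First choose \(R\subseteq V\) with
\(\Prob(R=T)=r_{|T|}\), where \(r_k\) is proportional to \(\theta^kg_k\). Then
set \(Y=1\) on \(R\), and use independent Bernoulli\((\theta)\) variables off
\(R\).

For \(2\leq k<n\) we have \(\rho g_k\leq g_{k+1}\lesssim w^kg_k\). The first
inequality follows by attaching a leaf. The second holds because
\(g_k\asymp\rho^{\lceil k/2\rceil}\) for \(\rho\leq1\), and
\(g_k\asymp w^{\binom k2}\) for \(\rho\geq1\). Since \(\theta w^k<1\), we get
\begin{equation}\label{eq:r}
\theta\rho\,r_k\leq r_{k+1}\lesssim r_k\qquad(2\leq k<n).
\end{equation}
In particular, \(\Prob(S\subseteq R)\lesssim r_{|S|}\) for \(|S|\geq2\), and
\[
0\leq\eta\coloneqq q-\theta\leq\Prob(1\in R)\lesssim r_2\leq\theta^2\rho .
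\]
This also shows that \(q=o(1)\).

Let \(|S|=k\geq2\). Conditioning on \(R\) gives
\[
c_S\coloneqq\E\prod_{i\in S}(Y_i-q)
=\E\bigl[(1-q)^{|S\cap R|}(-\eta)^{|S\setminus R|}\bigr].
\]
By~\eqref{eq:r}, the event \(|S\cap R|=j\) with \(2\leq j<k\) contributes, in
absolute value, \(\lesssim\eta^{k-j}r_j\lesssim\theta r_k\). The event
\(|S\cap R|\leq1\) contributes \(\lesssim\eta^{k-1}r_2\lesssim\eta r_k\). Hence
\(c_S=\Prob(S\subseteq R)+o(r_k)\).

Let \(\gamma_k\coloneqq q(1-q)^k+(1-q)(-q)^k\), which equals \((1+o(1))q\) for
\(k\geq2\). For \(|T|\geq2\), define
\[
a_T\coloneqq\sum_{S\supseteq T}(-1)^{|S\setminus T|}\,c_S/\gamma_{|S|}.
\]
By inclusion--exclusion and~\eqref{eq:r},
\[
qa_T=\Prob(R=T)+o(r_{|T|})=(1+o(1))\,r_{|T|}.
\]
So for large \(h\) we have \(0<a_T\lesssim r_2/q\leq\theta\rho=o(1)\). We can
therefore define \(\mu\in\RER_V\) by giving mass \(a_T\) to the partition whose
only non-singleton element is \(T\), and the remaining mass to the partition
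into singletons.

Under \(\Phi_q(\mu)\), the expectation of \(\prod_{i\in S}(\sigma_i-q)\) is
zero for \(|S|=1\). For \(|S|\geq2\) it is
\(\gamma_{|S|}\sum_{T\supseteq S}a_T=c_S\). These expectations determine a
probability measure on \(\{0,1\}^V\). Thus \(Y\sim\Phi_q(\mu)\), that is,
\(\nu_{K_n,\beta,h}=\Phi_{1-q}(\mu)\).
\end{proof}

\section{A technical lemma}\label{sec:technical}

The following asymptotics are classical. At \(\hat\beta=1\) we need convergence
of moments, so we include the argument, which uses the Gaussian smoothing of
Ellis and Newman~\cite{en1978}.

\begin{lemma}\label{lem:CW}
Let \(G=K_n\), \(\beta=\hat\beta/n\) and \(\kappa=m_4/m_2^2\), and let
\(n\to\infty\).
\begin{enumerate}[(i)]
\item If \(\hat\beta>1\), then \(m_2/n^2\to z^2\) for some \(z\in(0,1)\), and
\(\kappa\to1\).
\item If \(\hat\beta=1\), then \(m_2/n^2\to0\), and \(\kappa\) has a limit in
\((0,3)\).
\end{enumerate}
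\end{lemma}

\begin{proof}
For \(\hat\beta>1\), the law of \(M/n\) converges weakly to
\((\delta_{-z}+\delta_z)/2\), where \(z\in(0,1)\) solves
\(z=\tanh(\hat\beta z)\); see~\cite[Section~IV.4]{e1985}. As \(|M/n|\leq1\),
this proves~(i).

Let \(\hat\beta=1\), and let \(W\) be a standard Gaussian variable independent
of \(M\). The density of \(M/n+W/\sqrt n\) at \(y\) is proportional to
\[
\sum_\sigma e^{M^2/(2n)-n(y-M/n)^2/2}=2^ne^{-n\psi(y)},
\qquad \psi(y)\coloneqq y^2/2-\log\cosh y .
\]
The function \(\psi\) is positive for \(y\neq0\), and is asymptotic to
\(y^4/12\) at zero and to \(y^2/2\) at infinity. Hence
\(n\psi(n^{-1/4}u)\to u^4/12\), and \(n\psi(n^{-1/4}u)\geq c\min(u^2,u^4)\) for
an absolute constant \(c>0\). By dominated convergence, all moments of
\(n^{-3/4}M+n^{-1/4}W\) converge to those of a variable \(U\) with density
proportional to \(e^{-u^4/12}\). Since \(n^{-1/4}W\to0\) in \(L^4\), we obtain
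\(m_2/n^{3/2}\to\E U^2\) and \(\kappa\to\E U^4/(\E U^2)^2\).

Integration by parts gives \(\E U^4=3\) and \(\E U^6=9\,\E U^2\). The strict
Cauchy--Schwarz inequality \((\E U^4)^2<\E U^2\,\E U^6\) now yields
\(\E U^2>1\), which proves~(ii).
\end{proof}

\end{document}
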